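\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Progressive Filtration Expansions with a Process; an Exact Criterion and the Convergence of the Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand a filtration progressively with an arbitrary c\`adl\`ag process and compare the result with the expansions by its discretizations. For a special semimartingale of the base filtration we prove a dichotomy: the variations of the approximating drifts are bounded in probability on the event where the semimartingale property survives, and tend to infinity in probability elsewhere. We then find the exact event on which the canonical decompositions converge. No moment bound, quasi-left continuity or weak convergence of filtrations is assumed. This turns the main theorem of Kchia and Protter into necessary and sufficient conditions. We end with counterexamples and with applications to diffusions and insider trading.
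\end{abstract}

\section{Introduction}

A semimartingale need not survive an expansion of its filtration. When the new information is a random variable or a random time there is a classical theory; see \cite{Jacod} and \cite[Chapter VI]{Protter}. Kchia and Protter \cite{KP} proposed a method for the expansion $\G$ of a filtration $\F$ with a whole process $N$. One approximates $N$ by simpler processes $N^n$, computes the canonical decomposition $X=M^n+A^n$ of an $\F$ semimartingale $X$ in the expansion $\G^n$ of $\F$ with $N^n$, and passes to the limit.

In this article we determine exactly when this method works. We attach to $X$ and $\G$ an event $S$, on which $X$ is a $\G$ semimartingale with a drift $A$. Suppose the $N^n$ are discretizations of $N$ along refining subdivisions. We show that the total variations of the $A^n$ are bounded in probability on $S$ and tend to infinity in probability off $S$. Inside $S$, the drifts $A^n$ converge to $A$ precisely on the event where every jump time of $A$ is a jump time of some $A^n$. There the convergence is uniform, and the total variations converge too. In particular, for a continuous $X$ the total variations always converge in probability in $[0,\infty]$, and the limit is a.s.\ finite if and only if $X$ is a $\G$ semimartingale.

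The main result is Theorem~\ref{T:main}, which collects these statements once the general theory is in place. Corollary~\ref{C:finite} makes it explicit for every $\F$, $N$ and $X$, with no assumption of Jacod's type.

\subsection{Previous Results}

The main theorem of \cite{KP} (Theorem 6 there) builds on \cite{BP} and on the weak convergence of $\sigma$-fields \cite{CMS}. It assumes that $N^n\to N$ in probability for the $J_1$ topology, a condition on the fixed discontinuities of $N$, and
\begin{equation}\label{eq:KP}
\sup_nE\int_0^T|dA^n_s|<\infty,\qquad \sup_nE\sup_{s\le T}|M^n_s|<\infty .
\end{equation}
Its parts (i) and (ii) say that $X$ is a special semimartingale in the expanded filtration, with an integrable decomposition in $\G$ if $\F$ is generated by a c\`adl\`ag process. Part (iii) asserts the $J_1$ convergence of $(M^n,A^n)$ when $X$ is $\G$ quasi-left continuous and the filtrations $\G^n$ converge weakly to $\G$. It is derived from a theorem of M\'emin \cite{Memin}. For general $N^n$ this last part needs a correction; see Example~\ref{E:poisson} and Theorem~\ref{T:outer}.

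For continuous $X$, Neufcourt and Protter \cite{NP} obtain the semimartingale property from the first bound in (\ref{eq:KP}). They, and earlier Ankirchner, Dereich and Imkeller \cite{ADI}, identify the limiting decomposition under square integrability conditions on the densities of the drifts. Kardaras \cite{Kardaras} proves stability of these densities for continuous $X$, assuming from the start that $X$ is a semimartingale without arbitrage in a dominating filtration.

That tightness can replace moment bounds in the proof that a limit is a semimartingale goes back to Stricker \cite{Stricker} and to Jakubowski, M\'emin and Pag\`es \cite{JMP}. The sufficiency half of our criterion is a variant of their results. The contributions here are the dichotomy and the exact conditions for the convergence of the decompositions. The latter have a classical analogue. The approximate Laplacians of a predictable increasing process converge strongly when it is continuous \cite[Chapter VII]{DM}, but not in general \cite{DD}; see also \cite{CM}.

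\subsection{Outline}

Section~\ref{S:approx} contains the approximation lemmas. Section~\ref{S:general} proves the dichotomy and the convergence theorems for abstract filtrations. Section~\ref{S:exp} applies them to expansions with a process and gives counterexamples to stronger statements. Section~\ref{S:app} treats time reversed diffusions and the absence of arbitrage for an insider.

\section{Approximation of filtrations}\label{S:approx}

\subsection{Definitions and first results}

Time runs over $[0,T]$ and all filtrations satisfy the usual hypotheses. For a process $Y$ we write
$$Y^*=\sup_{t\le T}|Y_t|,\qquad w_h(Y)=\sup_{|t-s|\le h}|Y_t-Y_s|,$$
and $\Var(Y)$ for its variation process. If $Y$ is c\`adl\`ag, $w_h(Y)$ decreases to $(\Delta Y)^*$ as $h\downarrow0$. Integrals $H\cdot Y$ vanish at time $0$. Convergence or boundedness in probability \emph{on} an event $F$ refers to the measure $P(\cdot\cap F)$. We use the standard theory of \cite{DM,JS,Protter} freely.

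As in \cite{CMS,KP}, $\mathcal A^n\stackrel{w}{\to}\mathcal A$ means that $E(1_F\mid\mathcal A^n)\to1_F$ in probability for all $F\in\mathcal A$. Every $\mathcal A$ measurable variable is then a limit in probability of $\mathcal A^n$ measurable variables.

\begin{definition}
A sequence of filtrations $(\G^n)$ is an \emph{approximation} of $\G$ if $\cG^n_t\stackrel{w}{\to}\cG_s$ whenever $s<t$. It is \emph{inner} if $\G^n\subset\G$ for all $n$, and \emph{increasing} if $\G^n\subset\G^{n+1}\subset\G$ for all $n$.
\end{definition}

The progressive expansion of $\F$ with a process is the smallest right-continuous filtration that contains $\F$ and makes the process adapted. The gap between $s$ and $t$ in the definition removes the side conditions from \cite[Lemmas 4 and 5]{KP}.

\begin{lemma}\label{L:field}
Let $N^n$ and $N$ be c\`adl\`ag $\mathbb R^d$-valued processes such that $N^n_t\to N_t$ in probability for all $t$ in a dense set $D$. Then the progressive expansions $\G^n$ of $\F$ with $N^n$ approximate the progressive expansion $\G$ of $\F$ with $N$.
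\end{lemma}

\begin{proof}
Let $s<t$. By right-continuity of $N$, $\cG_s\subset\cF_t\vee\sigma(N_u:u\in D,\,u<t)$. The bounded variables $\xi$ that are $L^1$ limits of $\cG^n_t$ measurable variables $\xi_n$ form a vector space closed under bounded convergence. It contains $1_Ff(N_{u_1},\dots,N_{u_k})$ for $F\in\cF_t$, $f$ bounded and continuous, and $u_i\in D\cap[0,t)$. By the monotone class theorem it contains all bounded $\cG_s$ measurable variables. Finally $E|E(\xi\mid\cG^n_t)-\xi|\le2E|\xi_n-\xi|$.
\end{proof}

\subsection{Approximation of stopping times and of processes}

Let $(\G^n)$ approximate $\G$. The next lemma is a one-sided form of \cite[Lemma 8]{KP}.

\begin{lemma}\label{L:stop}
Let $\tau\le T$ be a $\G$ stopping time and $h>0$. There are $\G^n$ stopping times $\tau_n\le T$ with $P(\tau\le\tau_n\le\tau+h)\to1$.
\end{lemma}

\begin{proof}
Let $t_i=iT/m$ with $2T/m\le h$. For $i<m$ choose $F^n_i\in\cG^n_{t_{i+1}}$ with $P(F^n_i\triangle\{\tau\le t_i\})\to0$. Take $\tau_n(\omega)=\inf\{t_{i+1}:\omega\in F^n_i\}\wedge T$.
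\end{proof}

\begin{lemma}\label{L:proc}
Let $Y$ be c\`adl\`ag and $\G$ adapted with $Y_0=0$, and let $b>0$. There are c\`adl\`ag $\G^n$ predictable processes $R^n$, null at $0$ and with total variations bounded in probability, such that
$$\limsup_nP\big((R^n-Y)^*>(\Delta Y)^*+b\big)\le b.$$
\end{lemma}

\begin{proof}
Let $t_i=iT/m$ and choose $\cG^n_{t_{i+1}}$ measurable $y^n_i$ converging in probability to $Y_{t_i}$. The process $R^n=\sum_{i\le m-2}y^n_i1_{[t_{i+2},t_{i+3})}$ is $\G^n$ predictable, and $(R^n-Y)^*\le w_{3T/m}(Y)+\max_i|y^n_i-Y_{t_i}|$. Take $m$ large.
\end{proof}

\begin{lemma}\label{L:mod}
Let $Y$ be a semimartingale with $|\Delta Y|\le a$, where $a>0$. Then $P(w_h(H\cdot Y)>2a)\to0$ as $h\downarrow0$, uniformly over predictable $H$ with $|H|\le1$.
\end{lemma}

\begin{proof}
By localization the martingale part of $Y$ may be taken square integrable. Its purely discontinuous part is then an $L^2$ limit of martingales of finite variation. So for $\gamma>0$ we can write $Y=Y^c+K+L$, with $Y^c$ a continuous martingale, $K$ of finite variation, and $L$ a martingale with $EL_T^2\le\gamma$. Then
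$$w_h(H\cdot Y)\le w_h(H\cdot Y^c)+w_h(\Var(K))+2(H\cdot L)^*.$$
By time change, the first term is at most the modulus of a Brownian motion on $[0,[Y^c]_T]$ at scale $w_h([Y^c])$. It therefore tends to $0$ in probability, uniformly in $H$. The second term decreases to $(\Delta K)^*\le a+2L^*$. By Doob's inequality $L^*$ and $(H\cdot L)^*$ have $L^2$ norms at most $2\sqrt\gamma$, and $\gamma$ is arbitrary.
\end{proof}

\section{The semimartingale property and the convergence of decompositions}\label{S:general}

\subsection{The setting}

Throughout this section $(\G^n)$ approximates $\G$, and all these filtrations contain $\F$. We fix an $\F$ special semimartingale $X$, null at $0$, which is a $\G^n$ semimartingale for each $n$. Its canonical decomposition in $\G^n$ is $X=M^n+A^n$, and $V^n=\Var(A^n)$. For $0<\eps\le\infty$ put
$$J(\eps)_t=\sum_{s\le t}\Delta X_s1_{\{|\Delta X_s|>\eps\}},\qquad X(\eps)=X-J(\eps).$$
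Objects attached to $X(\eps)$ are written $A^n(\eps)$, $V^n(\eps)$, and so on. A semimartingale that is not special is handled by passing to $X(1)$.

Let $\cT$ be the set of $\G$ stopping times $\tau\le T$ for which $X^\tau$ is a $\G$ semimartingale. It is closed under finite maxima.

\begin{definition}
The \emph{semimartingale event} $S$ is the essential union of the events $\{\tau=T\}$, $\tau\in\cT$.
\end{definition}

Thus $S$ depends only on $X$ and $\G$, and $X$ is a $\G$ semimartingale if and only if $P(S)=1$. The canonical decompositions of the $X^\tau$ are consistent, so they define $M$, $A$ and $V=\Var(A)$ on $S$. We set $V_T=\infty$ off $S$. To prove convergence or boundedness in probability on $S$, it suffices to do so on each event $\{\tau=T\}$. Whenever a time $\tau\in\cT$ has been fixed, $M$, $A$ and $V$ refer to $X^\tau$ and are defined on all of $\Omega$.

There are $\F$ stopping times $\theta$, with $P(\theta=T)$ arbitrarily close to $1$, such that $X$ stopped at $\theta$ satisfies
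\begin{equation}\label{eq:R}
E\big(X^*+[X(1)]_T+\Var(J(1))_T\big)<\infty .
\end{equation}
On $\{\theta=T\}$, stopping changes neither $S$ nor any of the processes above. Hence we may and do assume (\ref{eq:R}) in the lemmas and proofs of this section. The inequalities between expected variations pass to the unstopped process by monotone convergence.

\begin{lemma}\label{L:UI}
Let $\cU$ be the family of all variables $(H\cdot L)^*$, where $L$ is the martingale part of $X(\eps)$ in some $\G^n$ or of $X(\eps)^\tau$ in $\G$, with $0<\eps\le\infty$ and $\tau\in\cT$, and $H$ is predictable for that filtration with $|H|\le1$. Then $\cU$ is uniformly integrable.
\end{lemma}

\begin{proof}
If $Y=L+K$ is a canonical decomposition, $[L,K]$ is a local martingale by Yoeurp's lemma, so
\begin{equation}\label{eq:br}
E[L]_T\le E[Y]_T .
\end{equation}
For $c\ge1$, $X(\eps)$ is the sum of $X(\eps\wedge c)$ and of a process with variation at most $\Var(J(c))$. By (\ref{eq:br}) and Doob's inequality, the first summand contributes a variable whose second moment is at most $4E[X(c)]_T<\infty$. The second contributes a variable whose mean is at most $2E\Var(J(c))_T$, and this tends to $0$ as $c\to\infty$.
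\end{proof}

Suppose the approximation is inner and fix $\tau\in\cT$. Let $H$ be bounded and $\G^n$ predictable, and let $W=H\cdot X$, computed in $\G^n$. By a monotone class argument $W^\tau$ is the $\G$ integral $H\cdot X^\tau$. Therefore
\begin{equation}\label{eq:id}
H\cdot(A^n-A)=H\cdot M-H\cdot M^n+W-W^\tau .
\end{equation}
Here $H\cdot M$ is a $\G$ martingale and $H\cdot M^n$ is a $\G^n$ martingale, by Lemma~\ref{L:UI}.

\subsection{A dichotomy}

\begin{theorem}\label{T:dich}
\begin{itemize}
\item[(i)] $V^n_T\to\infty$ in probability on $\Omega\setminus S$.
\item[(ii)] $EV_T\le\liminf_nEV^n_T$.
\item[(iii)] If the approximation is inner, then $(V^n_T)$ is bounded in probability on $S$, and $EV^n_T\to EV_T$ in $[0,\infty]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $H=\sum_{i=1}^kh_i1_{(t_i,t_{i+1}]}$ be $\G$ predictable and elementary, with $|H|\le1$. For small $u>0$ consider $\sum_iE(h_i\mid\cG^n_{t_i+u})1_{(t_i+u,t_{i+1}]}$. Let $u=u_n$ tend to $0$ slowly enough. Since $X$ is right-continuous and $X^*\in L^1$, we obtain $\G^n$ predictable processes $H^n$ with
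\begin{equation}\label{eq:Hn}
|H^n|\le1,\qquad E(H^n\cdot X-H\cdot X)^*\to0 .
\end{equation}

\textbf{Part (i).} Suppose the claim is false. There are then $\ell,c>0$ and a subsequence along which $F_n=\{V^n_T\le\ell\}\setminus S$ has probability at least $c$. We may assume that $1_{F_n}$ converges weakly in $L^2$, and hence against every integrable variable, to some $g$. Then $0\le g\le1$, $Eg\ge c$, and $g=0$ on $S$.

Put $\kappa=\ell+\sup_{U\in\cU}EU$. On $F_n$ we have $(H^n\cdot X)^*\le\ell+(H^n\cdot M^n)^*$. So (\ref{eq:Hn}) gives $E(g\,(H\cdot X)^*)\le\kappa$ for every $H$ as above. Let $Z_t=E(g\mid\cG_t)$ and, for $b>0$,
$$\tau=\inf\{t:Z_t<c/2\}\wedge T,\qquad\sigma=\inf\{t:|(H\cdot X)_t|>b\}\wedge T .$$
Since $Z_\sigma\ge c/2$ on $\{\sigma<\tau\}$,
$$P(\sigma<\tau)\le\frac2cE(g1_{\{\sigma<T\}})\le\frac{2\kappa}{cb}.$$
On $\{\sigma\ge\tau\}$ we have $|(H\cdot X)_\tau|\le b+(\Delta X)^*$. The elementary integrals of $X^\tau$ are thus bounded in probability, and $\tau\in\cT$ by the Bichteler--Dellacherie theorem. Hence $g=0$ on $\{\tau=T\}$, and $c\le Eg=E(Z_\tau1_{\{\tau<T\}})\le c/2$. This is a contradiction.

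\textbf{Part (ii).} We may assume that $v=\liminf_nEV^n_T$ is finite. Then $P(S)=1$ by (i). Since $E(H^n\cdot X)_T=E(H^n\cdot A^n)_T\le EV^n_T$, (\ref{eq:Hn}) gives $E(H\cdot X)_T\le v$. Let $\theta$ be a $\G$ stopping time with $V_\theta$ bounded. Approximating $\theta$ from above by stopping times with finitely many values, we get $E(H\cdot A)_\theta=E(H\cdot X)_\theta\le v$. Elementary processes are dense among the predictable ones in $L^1(dV^\theta dP)$, so $EV_\theta\le v$. As $V$ is locally bounded, $EV_T\le v$.

\textbf{Part (iii).} Fix $\tau\in\cT$ and take $H=dA^n/dV^n$ in (\ref{eq:id}). On $\{\tau=T\}$ this gives
$$V^n_T\le V_T+(H\cdot M)_T-(H\cdot M^n)_T,$$
and the first claim follows from Lemma~\ref{L:UI}. If $EV_T<\infty$ we can take $\tau=T$, and then $EV^n_T\le EV_T$. Together with (ii) this proves the second claim.
\end{proof}

\subsection{Convergence of the drifts}

In this subsection and the next the approximation is inner. We fix $\tau\in\cT$.

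The variations need not be integrable, so we cannot estimate moments of $A^n-A$ through them. Instead we use the observation behind Scheff\'e's lemma: a centered, uniformly integrable sequence that is almost nonnegative is almost zero. Identity (\ref{eq:id}) supplies such sequences. The difficulty is that $\tau$ need not be a $\G^n$ stopping time, while the integrals $H\cdot X$ may be arbitrarily irregular just after $\tau$. The next lemma deals with this.

\begin{lemma}\label{L:window}
Let $H^n$ be $\G^n$ predictable with $|H^n|\le1$, let $W^n=H^n\cdot X$, and let $a>0$. There are $\G^n$ stopping times $\tau_n\le T$ such that
$$\liminf_nP\big(\tau_n\ge\tau,\ |W^n_{\tau_n}-W^n_\tau|\le3a\big)\ge1-a .$$
\end{lemma}

\begin{proof}
Put $Y^n=H^n\cdot X(a)$. Apply Lemma~\ref{L:mod} to the $\G$ semimartingale $X(a)^\tau$. There is $h>0$ such that, for each $n$, with probability at least $1-a$ we have $w_h((Y^n)^\tau)\le2a$ and $X$ has no jump larger than $a$ in $(\tau,\tau+h]$. Let $\tau'_n$ be given by Lemma~\ref{L:stop} and set
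$$\tau_n=\tau'_n\wedge\inf\{t:w_h((Y^n)^t)>2a\},$$
where $(Y^n)^t$ is $Y^n$ stopped at $t$. This is a $\G^n$ stopping time. On the event just described, intersected with $\{\tau\le\tau'_n\le\tau+h\}$, we have $\tau\le\tau_n\le\tau+h$. There $W^n$ and $Y^n$ have the same increments on $[\tau,\tau_n]$. Moreover $|Y^n_t-Y^n_\tau|\le2a$ for $\tau\le t<\tau_n$, and $|\Delta Y^n_{\tau_n}|\le a$.
\end{proof}

\begin{lemma}\label{L:sign}
For each $\eta>0$ there is $\delta\in(0,\eta]$ with the following property. Let $H^n$ be $\G^n$ predictable with $|H^n|\le1$, and let $I^n=H^n\cdot(A^n-A)$. Then
$$\limsup_nP\big(\inf_tI^n_t<-\delta\big)\le\delta\quad\Longrightarrow\quad\limsup_nP(\tau=T,\ I^n_T>\eta)\le\eta .$$
The same $\delta$ works for every $X(\eps)$ in place of $X$.
\end{lemma}

\begin{proof}
Let $\rho(p)=\sup\{E(U1_F):U\in\cU,\ P(F)\le p\}$, so that $\rho(0+)=0$. Take $\tau_n$ from Lemma~\ref{L:window} with $a=\delta$, and call $F_n$ the event in that lemma. Since $\tau_n$ is a stopping time for both $\G^n$ and $\G$, the variable
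$$\xi_n=(H^n\cdot M)_{\tau_n}-(H^n\cdot M^n)_{\tau_n}$$
is centered. By (\ref{eq:id}), $|I^n_{\tau_n}-\xi_n|\le3\delta$ on $F_n$. So for large $n$ we have $P(\xi_n<-4\delta)\le3\delta$, and
$$E|\xi_n|=2E\xi_n^-\le8\delta+4\rho(3\delta).$$
On $F_n\cap\{\tau=T\}$ we have $\tau_n=T$ and $I^n_T=\xi_n$. It suffices to choose $\delta$ with $\delta+(8\delta+4\rho(3\delta))/\eta\le\eta$. The function $\rho$ serves for all $X(\eps)$.
\end{proof}

From now on $\phi(x)=\sqrt{1+x^2}-1$. This function is nonnegative and convex, with $|\phi'|\le1$ and $\phi''\le1$.

\begin{lemma}\label{L:key}
For each $\eta\in(0,1)$ there is $\delta>0$ with the following property. Let $0<a\le\delta$, and let $R^n$ be c\`adl\`ag and $\G^n$ predictable. If the events $F_n=\{(R^n-A)^*\le a,\ aV_T\le\delta\}$ satisfy $\liminf_nP(F_n)\ge1-\delta$, then
$$\limsup_nP\big(\tau=T,\ aV^n_T\le\delta,\ (A^n-A)^*>\eta\big)\le\eta .$$
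The same $\delta$ works for every $X(\eps)$ in place of $X$.
\end{lemma}

\begin{proof}
Let $\eta'=\phi(\eta/4)/2$, let $\delta'$ correspond to $\eta'$ in Lemma~\ref{L:sign}, and put $\delta=\delta'/4$. Let $\psi(x,y)=\int_0^1\phi'(x+u(y-x))\,du$. It is bounded by $1$ and $1$-Lipschitz for the maximum norm. With $D^n=A^n-A$, the chain rule reads
$$d\phi(D^n)=\psi(D^n_-,D^n)\,dD^n .$$
We replace $D^n$ in the integrand by the $\G^n$ predictable process $K^n=A^n-R^n$. Set
$$\sigma_n=\inf\{t:|K^n_t|>\eta/2\}\wedge T,\qquad\Lambda_n=[0,\sigma_n]\cap\{aV^n\le\delta\},$$
and let $H^n=\psi(K^n_-,K^n)1_{\Lambda_n}$ and $I^n=H^n\cdot D^n$. The set $\Lambda_n$ is $\G^n$ predictable and its sections are intervals starting at $0$. On $F_n$ the variation of $D^n$ over $\Lambda_n$ is at most $2\delta/a$, so
$$\Big|I^n_t-\int_0^t1_{\Lambda_n}\,d\phi(D^n)\Big|\le2\delta\qquad\text{for all }t .$$
The last integral is a value or a left limit of $\phi(D^n)$, and so it is nonnegative. Lemma~\ref{L:sign} gives $\limsup_nP(\tau=T,\ I^n_T>\eta')\le\eta'$.

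Now consider a point of $F_n$ at which $aV^n_T\le\delta$ and $(D^n)^*>\eta$. Since $a\le\eta/4$, we have $|K^n_{\sigma_n}|\ge\eta/2$ and hence $|D^n_{\sigma_n}|\ge\eta/4$. Thus $I^n_T\ge2\eta'-2\delta>\eta'$. The upper limit in the statement is therefore at most $\eta'+\delta\le\eta$.
\end{proof}

We call $A$ \emph{approachable} if for each $a>0$ there are c\`adl\`ag $\G^n$ predictable processes $R^n$, null at $0$, with $\limsup_nP((R^n-A)^*>a)\le a$.

\begin{lemma}\label{L:conv}
If $A$ is approachable, then $(A^n-A)^*\to0$ and $V^n_T\to V_T$ in probability on $\{\tau=T\}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:dich}, $(V^n_T)$ is bounded in probability on $\{\tau=T\}$. The first claim follows from Lemma~\ref{L:key} on taking $a$ small.

For the second, fix $\eta>0$ and take $\delta$ from Lemma~\ref{L:sign}. Choose a deterministic subdivision of $[0,T]$ with $m$ intervals such that the event
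$$F=\Big\{V_T-\sum_i|A_{t_{i+1}}-A_{t_i}|\le\delta/2\Big\}$$
has probability at least $1-\delta/2$. On $F$ the same inequality holds for $A$ stopped at any time $t$. Let $a=\delta/(12m)$, take the corresponding $R^n$, and put $F_n=F\cap\{(R^n-A)^*\le a\}$. Define the $\G^n$ predictable set
$$\Lambda_n=\Big\{t:\sup_{s\le t}|A^n_s-R^n_s|\le2a\Big\}.$$
On $F_n$ we have $|A^n-A|\le3a$ throughout $\Lambda_n$, and therefore
\begin{equation}\label{eq:lsc}
V^n_t\ge V_t-\delta/2-6ma=V_t-\delta\qquad(t\in\Lambda_n).
\end{equation}
Take $H^n=1_{\Lambda_n}dA^n/dV^n$. Then $I^n=H^n\cdot(A^n-A)\ge1_{\Lambda_n}\cdot(V^n-V)\ge-\delta$ on $F_n$, so Lemma~\ref{L:sign} applies. By the first claim, $\Lambda_n=[0,T]$ on $F_n\cap\{\tau=T\}$, up to an event whose probability tends to $0$. There $-\delta\le V^n_T-V_T\le I^n_T$ by (\ref{eq:lsc}). Hence $\limsup_nP(\tau=T,\ |V^n_T-V_T|>\eta)\le2\eta$.
\end{proof}

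\subsection{The role of the jumps}

For an increasing approximation put $\Gamma=\bigcup_m\{\Delta A^m\ne0\}\subset\Omega\times(0,T]$. For an inner approximation that is not increasing put $\Gamma=\emptyset$. Let
$$C=\{\omega\in S:\ (\omega,t)\in\Gamma\text{ whenever }\Delta A_t(\omega)\ne0\}.$$
In both cases $C$ contains the part of $S$ on which $A$ is continuous.

\begin{theorem}\label{T:conv}
\begin{itemize}
\item[(i)] For an inner approximation, $(A^n-A)^*\to0$ and $V^n_T\to V_T$ in probability on $C$.
\item[(ii)] For an increasing approximation, $(\Delta A^n-1_\Gamma\Delta A)^*\to0$ in probability on $S$. No subsequence of $(A^n)$ converges to $A$ in probability for the $J_1$ topology on a non-null subset of $S\setminus C$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with some remarks on the increasing case. Let $\cP^n$ and $\cP$ be the predictable $\sigma$-fields of $\G^n$ and $\G$ on $\Omega\times(0,T]$. If $F\in\cG_s$, then $F\in\bigvee_n\cG^n_t$ for all $t>s$, so $F\times(s,T]\in\bigvee_n\cP^n$. Hence $\cP=\bigvee_n\cP^n$.

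The set $\Gamma$ is a countable union of graphs of times, each predictable for some $\G^m$. Let $\Gamma_j$ be the union of the first $j$ graphs, so that $\Gamma_j\in\cP^n$ for large $n$. Define a finite measure by $\mu_j(f)=E\sum_t(f1_{\Gamma_j})_t$. By martingale convergence,
\begin{equation}\label{eq:mc}
\mu_j(f\mid\cP^n)\to\mu_j(f\mid\cP)\quad\text{in }L^1(\mu_j)\qquad\text{for }f\in L^1(\mu_j).
\end{equation}

\textbf{Part (i).} First let $\tau\in\cT$ be such that the drift $A$ of $X^\tau$ jumps only on $\Gamma$. We claim that $A$ is approachable. If $\Gamma=\emptyset$ this is Lemma~\ref{L:proc}. In the increasing case write $A=1_{\Gamma_j}\cdot A+Y^j$. By (\ref{eq:R}), $\Delta A\in L^1(\mu_j)$. For large $n$ the processes
$$\sum_{s\le t}\big(1_{\Gamma_j}\,\mu_j(\Delta A\mid\cP^n)\big)_s$$
are $\G^n$ predictable, and by (\ref{eq:mc}) they converge to $1_{\Gamma_j}\cdot A$ uniformly in probability. Also $(\Delta Y^j)^*\to0$ a.s.\ as $j\to\infty$. Lemma~\ref{L:proc}, applied to $Y^j$ with $j$ large, proves the claim. So Lemma~\ref{L:conv} gives the convergence on $\{\tau=T\}$.

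It remains to exhaust $C$ by such events. Let $\tau_0\in\cT$, let $A$ be the drift of $X^{\tau_0}$, and consider the $\G$ predictable increasing process $K_t=\sum_{s\le t}(|\Delta A|1_{\Gamma^c})_s$. Let $\beta=\inf\{t:K_t>0\}$, with $\inf\emptyset=\infty$. The predictable set $\{K_-=0<K\}$ is the graph of a predictable time $\beta'\in\{\beta,\infty\}$. Let $(\beta_k)$ announce $\beta'$, the filtration being constant after $T$, and put $\tau_k=\tau_0\wedge\beta\wedge\beta_k$. Then $K_{\tau_k}=0$, so the previous paragraph applies to $\tau_k$. On $C\cap\{\tau_0=T\}$ we have $\beta=\beta'=\infty$, so $\tau_k=T$ for large $k$.

\textbf{Part (ii).} Recall that $\Delta A^n$ is the $\G^n$ predictable projection of $\Delta X$. For large $n$ it therefore equals $\mu_j(\Delta X\mid\cP^n)$ on $\Gamma_j$. Likewise $\mu_j(\Delta X\mid\cP)$ is the $\G$ predictable projection of $\Delta X$, which is $\Delta A$ on $S$. By (\ref{eq:mc}), $(1_{\Gamma_j}(\Delta A^n-\Delta A))^*\to0$ in probability on $S$.

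For large $n$, the set $\{\Delta A^n\ne0\}\setminus\Gamma_j$ is a countable union of disjoint graphs of $\G^n$ predictable times, and it lies in $\Gamma\setminus\Gamma_j$. Jensen's inequality at these times gives, for $b>0$,
$$E\sum_t\big(1_{\Gamma_j^c}(|\Delta A^n|-b)^+\big)_t\le E\sum_t\big(1_{\Gamma\setminus\Gamma_j}(|\Delta X|-b)^+\big)_t .$$
The right side does not depend on $n$, and it tends to $0$ as $j\to\infty$ by (\ref{eq:R}). Since also $(1_{\Gamma\setminus\Gamma_j}\Delta A)^*\to0$ on $S$, the first claim follows.

Suppose a subsequence converges to $A$ for $J_1$ on $F\subset S$. Pass to a further subsequence along which this convergence and the one just proved hold a.s.\ on $F$. Fix such a path, and $b>0$ which is not a value of $|\Delta A|$. The number of times with $|\Delta A^n|>b$ converges both to the number of times with $|\Delta A|>b$ and to the number of those that lie in $\Gamma$. Hence $F\subset C$ a.s.
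\end{proof}

The event $S\setminus C$ can have probability one (Example~\ref{E:digits}). The obstruction disappears, however, as the large jumps are removed. So the approximations always yield, to any prescribed accuracy, a $\G$ decomposition $X=M(\eps)+(A(\eps)+J(\eps))$.

\begin{theorem}\label{T:trunc}
For an inner approximation and every $\eta>0$,
$$\lim_{\eps\downarrow0}\ \limsup_nP\big(S\cap\{(A^n(\eps)-A(\eps))^*>\eta\}\big)=0 .$$
The continuous martingale part of $X$ in $\G^n$ converges, uniformly in probability on $S$, to its continuous martingale part in $\G$.
\end{theorem}

\begin{proof}
Fix $\tau\in\cT$. Since $|\Delta A(\eps)|\le\eps$, Lemma~\ref{L:proc} gives $R^n$ with $\limsup_nP((R^n-A(\eps))^*>2\eps)\le\eps$. By (\ref{eq:R}), $\sum_t|\Delta X_t|^2\wedge|\Delta X_t|$ is integrable. Dominated convergence then shows that $\eps E\Var(J(\eps))_T\to0$ as $\eps\downarrow0$.

The processes $A^n-A^n(\eps)$ and $A-A(\eps)$ are compensators of $J(\eps)$ and $J(\eps)^\tau$, so their expected variations are at most $E\Var(J(\eps))_T$. Hence $\eps V(\eps)_T\to0$ in probability. By Theorem~\ref{T:dich}(iii), also $\eps V^n(\eps)_T\to0$ in probability on $\{\tau=T\}$, uniformly in $n$. Now apply Lemma~\ref{L:key} to $X(\eps)$ with $a=2\eps$. Its $\delta$ does not depend on $\eps$ and its $\eta$ is arbitrary, so the first claim follows.

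Removing $J(\eps)$ does not change continuous martingale parts. By (\ref{eq:br}), the purely discontinuous parts of $M^n(\eps)$ and $M(\eps)$ have second moments at most $E\sum_t(\Delta X_t)^21_{\{|\Delta X_t|\le\eps\}}$, which tends to $0$ with $\eps$. The second claim follows from the first and Doob's inequality.
\end{proof}

\subsection{Approximations that are not inner}

When $\G^n$ carries information foreign to $\G$, a further condition is needed. For a continuous drift it involves a single martingale.

\begin{theorem}\label{T:outer}
Let $(\G^n)$ be any approximation. Assume (\ref{eq:R}) and that $(V^n_T)$ is bounded in probability, so that $P(S)=1$. Assume that $A$ is continuous, and let $Z^n_t=E(M_T\mid\cG^n_t)$. Then $(A^n-A)^*\to0$ in probability if and only if $(Z^n-M)^*\to0$ in probability.
\end{theorem}

\begin{proof}
Put $D^n=A^n-A=M-M^n$ and $L^n=Z^n-M^n$. If $(D^n)^*\to0$, then $D^n_T\to0$ in $L^1$ by Lemma~\ref{L:UI}. So $(L^n)^*\to0$ by Doob's inequality, and $Z^n-M=L^n-D^n$ tends to $0$ uniformly in probability.

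Conversely, assume $(L^n-D^n)^*\to0$ and fix $\eta,\delta>0$. Choose $a\le\delta$ with $P(a(V^n_T+V_T)>\delta)\le\delta$ for all $n$. Take $R^n$ from Lemma~\ref{L:proc} with $Y=A$ and $b=a$. The processes $H^n=\phi'(A^n-R^n)$ are $\G^n$ predictable, with total variations bounded in probability. The formula $H^n\cdot Y=H^nY-H^n_0Y_0-Y_-\cdot H^n$ holds for $Y=L^n$ and for $Y=D^n$. It shows that $(H^n\cdot L^n-H^n\cdot D^n)^*\to0$ in probability. By convexity, $\phi'(D^n)\cdot D^n\ge\phi(D^n)$. So for large $n$, outside an event of probability at most $3\delta$,
\begin{equation}\label{eq:out}
H^n\cdot L^n\ge\phi(L^n)-2\delta\quad\text{on }[0,T].
\end{equation}
Let $\sigma_n=\inf\{t:|L^n_t|\vee|(H^n\cdot L^n)_t|>\eta\}\wedge T$ and $\xi_n=(H^n\cdot L^n)_{\sigma_n}$. The stopped integral is bounded by $2\eta+|L^n_{\sigma_n}|$, and $L^n_{\sigma_n}=E(D^n_T\mid\cG^n_{\sigma_n})$. So the $\xi_n$ are centered, and uniformly integrable as $n$ and $\delta$ vary. As in Lemma~\ref{L:sign}, (\ref{eq:out}) implies that $\limsup_nE|\xi_n|\to0$ as $\delta\downarrow0$. Where (\ref{eq:out}) holds and $(L^n)^*>\eta$, we have $|\xi_n|\ge\eta\wedge(\phi(\eta)-2\delta)$. Hence $P((L^n)^*>\eta)\to0$, and $(D^n)^*\to0$ in probability.
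\end{proof}

The condition holds if $(X,Z^n)\to(X,M)$ in probability for the $J_1$ topology on $\mathbb R^2$-valued paths, because $X-M$ is continuous. In particular it holds when $X$ is continuous and the filtrations $\G^n$ converge weakly to $\G$. In that case (\ref{eq:R}) can be removed by localization.

\section{Filtration expansion with a process}\label{S:exp}

\subsection{The main theorem}

Let $\F$ be any filtration, and let $N^n$ and $N$ be c\`adl\`ag $\mathbb R^d$-valued processes with $N^n_t\to N_t$ in probability for a dense set of $t$. This holds if $N^n\to N$ in probability for $J_1$. It also holds if the $N^n$ are discretizations of $N$ along any subdivisions whose mesh tends to $0$. Let $\G^n$ and $\G$ be the progressive expansions of $\F$ with $N^n$ and $N$.

\begin{theorem}\label{T:main}
Let $X$ be an $\F$ special semimartingale, null at $0$, which is a $\G^n$ semimartingale for each $n$. Let $X=M^n+A^n$ be its canonical decomposition and $V^n_T=\int_0^T|dA^n_s|$. Let $S$ be its semimartingale event in $\G$.
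\begin{itemize}
\item[(i)] $V^n_T\to\infty$ in probability off $S$. If $\liminf_nEV^n_T<\infty$, then $X$ is a $\G$ special semimartingale and $E\int_0^T|dA_s|\le\liminf_nEV^n_T$.
\item[(ii)] Assume that each $N^n$ is $\G$ adapted, as discretizations are. Then $(V^n_T)$ is bounded in probability on $S$. Hence $X$ is a $\G$ semimartingale if and only if $(V^n_T)$ is bounded in probability.
\item[(iii)] Under the assumption of (ii), suppose that $X$ is $\G$ quasi-left continuous, for instance continuous. Then $V^n_T\to V_T$ in probability in $[0,\infty]$, and $(M^n,A^n)\to(M,A)$ uniformly in probability on $S=\{V_T<\infty\}$.
\item[(iv)] Under the assumption of (ii), suppose that $\G^n$ increases with $n$, as it does for refining subdivisions. Let $C$ be the part of $S$ where every jump time of $A$ is a jump time of some $A^n$. On $C$, $(M^n,A^n)\to(M,A)$ uniformly in probability and $V^n_T\to V_T$ in probability. On no non-null subset of $S\setminus C$ does a subsequence of $(A^n)$ converge to $A$ in probability, even for $J_1$.
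\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:field}, $(\G^n)$ approximates $\G$. The approximation is inner when the $N^n$ are $\G$ adapted. Parts (i) and (ii) follow from Theorem~\ref{T:dich}, and part (iv) from Theorem~\ref{T:conv}. In (iii) the drift $A$ is continuous on $S$, so Theorem~\ref{T:conv}(i) applies on all of $S$; off $S$ use (i).
\end{proof}

Under (\ref{eq:KP}) the variable $X^*$ is integrable, and $M^*\le X^*+V_T$. So (i) contains parts (i) and (ii) of \cite[Theorem 6]{KP}, with no condition on $\F$ or on fixed discontinuities. The constant $1$ in (i) is optimal by Theorem~\ref{T:dich}(iii).

The assumption that $X$ is a $\G^n$ semimartingale is secured in \cite[Theorem 10]{KP} by a generalized Jacod criterion. It becomes automatic if we also discretize in space. Let $(t^n_i)$ be refining subdivisions of $[0,T]$ whose mesh tends to $0$. Let $q_n(x)=2^{-n}\lfloor2^n((x\vee-n)\wedge n)\rfloor$, acting on each coordinate, and put
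$$\zeta^n_i=\big(q_n(N_{t^n_0}),\dots,q_n(N_{t^n_i})\big),\qquad p^{n,i,u}_t=P(\zeta^n_i=u\mid\cF_t).$$

\begin{corollary}\label{C:finite}
Let $\F$ and $N$ be arbitrary, and let $X=M^0+A^0$ be any $\F$ special semimartingale null at $0$. Define
\begin{equation}\label{eq:An}
A^n_t=A^0_t+\sum_i\sum_u1_{\{\zeta^n_i=u\}}\int_{t\wedge t^n_i}^{t\wedge t^n_{i+1}}\frac{d\langle p^{n,i,u},M^0\rangle_s}{p^{n,i,u}_{s-}},
\end{equation}
with the brackets computed in $\F$. Then $X$ is a $\G$ semimartingale if and only if the variables $\int_0^T|dA^n_s|$ are bounded in probability. In that case, $A^n\to A$ uniformly in probability if and only if the jumps of $A$ are covered by countably many $\F$ predictable times.
\end{corollary}

\begin{proof}
Let $N^n$ be the discretization of $q_n(N)$ along $(t^n_i)$. Then $N^n_t\to N_t$ a.s.\ for all but countably many $t$, and $(\G^n)$ is increasing because $q_n=q_n\circ q_{n+1}$. On $[t^n_i,t^n_{i+1})$, $\G^n$ is the initial expansion of $\F$ with $\zeta^n_i$, which takes finitely many values. In such an expansion every $\F$ local martingale $L$ is a semimartingale, with drift $\int d\langle p^{n,i,u},L\rangle/p^{n,i,u}_-$ on $\{\zeta^n_i=u\}$ (see \cite{Jacod,Meyer}). This gives the $\G^n$ drift on $(t^n_i,t^n_{i+1}]$. So (\ref{eq:An}) is the drift of $X$ in $\G^n$, and Theorem~\ref{T:main} applies.

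By (\ref{eq:An}), the jumps of the $A^n$ are covered by countably many $\F$ predictable times. Conversely, if $\theta$ is $\F$ predictable, then $\Delta A^n_\theta=E(\Delta X_\theta\mid\cG^n_{\theta-})\to\Delta A_\theta$ a.s., because $\cP=\bigvee_n\cP^n$. So a jump time of $A$ covered by $\theta$ is a jump time of some $A^n$. The stated condition is thus equivalent to $P(C)=1$.
\end{proof}

\subsection{Counterexamples}

The first example shows that moment bounds miss some semimartingales, whatever the approximation.

\begin{example}\rm
Let $T=1$, let $X=B$ be a Brownian motion with natural filtration $\F$, and let $\nu$ be an independent positive integer with $E\sqrt\nu=\infty$. Take $N_t=(\nu,B_{1\wedge((\lfloor\nu t\rfloor+1)/\nu)})$. In $\G$, the process $B$ is a succession of $\nu$ Brownian bridges. It is a semimartingale, and $E(V_1\mid\nu)=\sqrt{8\nu/\pi}$. By Theorem~\ref{T:dich}(ii), $EV^n_1\to\infty$ for every approximation.
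\end{example}

The next one is in the spirit of \cite{DD}. It shows that $C$ can be empty under (\ref{eq:KP}), and that our criterion has no almost sure version.

\begin{example}\label{E:digits}\rm
Let $T=2$. Let $U_j$ be uniform on $(0,1)$ and let $s_j$ be symmetric signs, all independent. Let $\F$ be generated by the processes $s_j1_{\{1+U_j\le t\}}$, and consider the martingale
$$X_t=\sum_jc_js_j1_{\{1+U_j\le t\}},\qquad c_j\ge0,\quad\sum_jc_j^2<\infty .$$
Given integers $k_n\uparrow\infty$, let $z_n\in[0,1]$ be an injective code for $(s_j,\lfloor2^nU_j\rfloor)_{j\le k_n}$. Let $N=\sum_{n\ge1}2^{-n}z_n1_{[2^{-n},2^{1-n})}$, and let $N^n$ be its discretization along the multiples of $2^{-n}$.

All the $U_j$ and $s_j$ are $\cG_0$ measurable. So $X$ is a $\G$ semimartingale if and only if $\sum_jc_j<\infty$, and then $A=X$. For $t\ge1$ we have $\cG^n_t=\cF_t\vee\sigma(z_n)$. For $j\le k_n$, the time $1+U_j$ is uniform on a dyadic interval given $z_n$. Its compensator is continuous, with total mass
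$$e^n_j=-\log\big(1-(2^nU_j-\lfloor2^nU_j\rfloor)\big),$$
a standard exponential variable. The terms with $j>k_n$ remain martingales. Thus $A^n$ is continuous, $A^n_T=\sum_{j\le k_n}c_js_je^n_j$, and $V^n_T\le\sum_{j\le k_n}c_je^n_j$.

(a) Take $c_1=1$ and $c_j=0$ for $j>1$. Then (\ref{eq:KP}) holds, $P(S)=1$ and $P(C)=0$. Even $A^n_T$ does not converge to $A_T$, since the law of $|A^n_T-A_T|=|e^n_1-1|$ does not depend on $n$. Moreover $\sup_nV^n_T=\sup_ne^n_1=\infty$ a.s., by ergodicity of the doubling map.

(b) Take $c_j=1/j$, so that $X$ is not a $\G$ semimartingale. The doubling map of the $k$-torus is ergodic, so $\liminf_n\sum_{j\le k}e^n_j=0$ a.s.\ for each $k$. Choose $1=n_1<n_2<\cdots$ with
$$P\Big(\min_{n_k\le n<n_{k+1}}\sum_{j\le k}e^n_j>1/k\Big)\le2^{-k},$$
and put $k_n=k$ for $n_k\le n<n_{k+1}$. By the Borel--Cantelli lemma, $\liminf_nV^n_T=0$ a.s.
\end{example}

The last two examples show that the $N^n$ must be $\G$ adapted in parts (ii) and (iii) of Theorem~\ref{T:main}.

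\begin{example}\rm
Let $T=1$, let $X=B$ be an $\F$ Brownian motion and let $N=0$, so that $\G=\F$. Let $N^n$ be constant in time and equal to $z_n/n$, where $z_n\in[0,1]$ codes the signs of the increments $B_{i/n}-B_{(i-1)/n}$. Integrating these signs against $B$ gives $\sum_i|B_{i/n}-B_{(i-1)/n}|$, while the martingale part of this integral has variance $1$. So $V^n_1\to\infty$ in probability, although $P(S)=1$.
\end{example}

\begin{example}\label{E:poisson}\rm
Let $T=1$, let $N$ be a standard Poisson process with natural filtration $\F=\G$, and let $X_t=N_t-t$. Put $\lambda_n(t)=t^{n/(n+1)}$ and $N^n=N\circ\lambda_n$, so that $\cG^n_t=\cF_{\lambda_n(t)}$. For every c\`adl\`ag path $y$, $y\circ\lambda_n\to y$ for $J_1$. Hence $N^n\to N$, and the filtrations $\G^n$ converge weakly to $\G$. In $\G^n$ each jump is seen strictly in advance, so $X$ is predictable. Thus $(M^n,A^n)=(0,X)$ for all $n$, whereas $(M,A)=(X,0)$.

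Here (\ref{eq:KP}) holds and $X$ is $\G$ quasi-left continuous. So part (iii) of \cite[Theorem 6]{KP} fails as stated. M\'emin's theorem requires $X$ and the martingales $E(1_F\mid\cG^n_\cdot)$ to converge jointly, and weak convergence of the filtrations does not imply this.
\end{example}

\section{Applications to diffusions and to insider trading}\label{S:app}

\subsection{Expansion with a time reversed diffusion}

Let $B$ be a Brownian motion with natural filtration $\F$. Let $Y$ solve $dY_t=\sigma(Y_t)dB_t+b(Y_t)dt$ on $[0,1]$, with Lipschitz coefficients. Assume that $Y$ has a strictly positive transition density $\pi(t,x,y)$ of class $C^{1,2}$ in $(t,x)$, with $\pi$ and $\partial_x\pi$ jointly continuous for $t>0$. Expand $\F$ with $N_t=Y_{1-t}$. Theorem 12 of \cite{KP} treats this expansion under an integrable bound on $E|\partial_x\log\pi(t-s,Y_s,Y_t)|$. For positive densities no such bound is needed.

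\begin{corollary}
The process
$$B_t-\int_0^t\sigma(Y_s)\,\partial_x\log\pi(1-2s,Y_s,Y_{1-s})\,ds,\qquad0\le t<\tfrac12,$$
is a $\G$ Brownian motion.
\end{corollary}

\begin{proof}
Fix $T<\frac12$ and discretize $N$ along subdivisions $(t_i)$ of $[0,T]$. We compute as in \cite{KP}, keeping the factor $\sigma$ that is omitted there. Given $\cF_s$, the density of $(Y_{1-t_0},\dots,Y_{1-t_i})$ at $(y_0,\dots,y_i)$ is $\pi(1-t_i-s,Y_s,y_i)$ times a function of the $y_k$ alone. By Jacod's theorem \cite{Jacod} and It\^o's formula,
$$dA^n_s=\sigma(Y_s)\,\partial_x\log\pi(1-t_i-s,Y_s,Y_{1-t_i})\,ds\qquad\text{on }(t_i,t_{i+1}].$$
On each path these integrands converge uniformly to the one in the statement. In particular $\sup_nV^n_T<\infty$ a.s. We conclude by Theorem~\ref{T:main}(ii) and (iii) and L\'evy's characterization.
\end{proof}

\subsection{Absence of arbitrage for the insider}

Let $X$ be a continuous price process, and assume we are in the setting of Theorem~\ref{T:main}(ii). Put
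$$Q^n=\sup_f\Big(2\int_0^Tf\,dA^n-\int_0^Tf^2\,d[X]\Big),$$
where the supremum is taken path by path over step functions. Thus $Q^n=\int_0^T(\alpha^n)^2d[X]$ when $dA^n=\alpha^nd[X]$, and $Q^n=\infty$ when $dA^n$ has a singular part. Define $Q$ and $\alpha$ from $A$ in the same way, with $Q=\infty$ off $S$. The condition $Q<\infty$ a.s.\ says that $X$ is a $\G$ semimartingale which offers the insider no unbounded profit with bounded risk; see \cite{KK}. The next theorem replaces the moment conditions of \cite{ADI,NP} by an exact one. Its last assertion is close to the stability theorem of \cite{Kardaras}.

\begin{theorem}
$Q<\infty$ a.s.\ if and only if $(Q^n)$ is bounded in probability. In that case $\int_0^T(\alpha^n-\alpha)^2d[X]\to0$ in probability.
\end{theorem}

\begin{proof}
By localization we may take $[X]_T$ bounded. Suppose $(Q^n)$ is bounded in probability. Since $(V^n_T)^2\le[X]_TQ^n$, Theorem~\ref{T:main} gives $P(S)=1$, and $(A^n-A)^*\to0$ a.s.\ along a subsequence. Along it, $Q\le\liminf_nQ^n<\infty$ a.s.

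Now suppose $Q<\infty$ a.s. Let $H$ be bounded and $\G^n$ predictable with $\int_0^TH^2d[X]\le\ell$. By (\ref{eq:id}) with $\tau=T$,
\begin{equation}\label{eq:Q}
(H\cdot A^n)_T=\int_0^TH\alpha\,d[X]+\xi,\qquad E\xi=0,\quad E\xi^2\le4\ell .
\end{equation}
Take for $H$ the sign of $dA^n$ on a predictable $d[X]$-null set carrying the singular part of $dA^n$, and $0$ elsewhere. With $\ell=0$ we see that the singular part vanishes. Next take $H=\alpha^n1_{\{|\alpha^n|\le m\}}$, stopped when $\int H^2d[X]$ reaches a level $\ell>0$. If the level is reached, then $\ell\le\sqrt{\ell Q}+\xi$. Chebyshev's inequality and the limit $m\to\infty$ give
$$P(Q^n>\ell)\le P(Q>\ell/4)+16/\ell .$$
So $(Q^n)$ is bounded in probability.

Finally let $\sigma_n$ be the first time at which $\int(\alpha^n)^2d[X]$ reaches $\ell$, or $T$ if there is none. By truncation, (\ref{eq:Q}) extends to $H=\alpha^n1_{[0,\sigma_n]}$. So
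$$\xi_n=\int_0^{\sigma_n}(\alpha^n-\alpha)^2d[X]+\int_0^{\sigma_n}\alpha(\alpha^n-\alpha)\,d[X]$$
is centered and bounded in $L^2$. The last integral tends to $0$ in probability. Indeed $(A^n-A)^*\to0$ in probability, the norm of $(\alpha^n-\alpha)1_{[0,\sigma_n]}$ in $L^2(d[X])$ is at most $\sqrt\ell+\sqrt Q$, and each path of $\alpha$ is an $L^2(d[X])$ limit of step functions. Hence $E|\xi_n|=2E\xi_n^-\to0$, and the first integral tends to $0$ in probability too. Since $P(\sigma_n<T)\le P(Q^n\ge\ell)$, letting $\ell\to\infty$ ends the proof.
\end{proof}

\end{document}
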